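# On the measure of collision orbits in the restricted three-body problem with oblate primaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of the collision basins of the circular restricted three-body problem is studied for small oblateness coefficient $A$ and small collision radius $R$. Zotos and Nagler fitted the law $A^{0.181}$ to their color-coded diagrams and gave a heuristic argument for $A^{1/4}$. We prove that, for every mass ratio, Jacobi constant and finite integration time, the volume of the orbits that hit a point-like primary is asymptotic to a positive constant times $A^{1/2}$ in space and $A^{1/4}$ in the plane. We identify the constants and the crossover at $A\sim R^2$. The same exponents govern transversal collisions on the diagrams. Without a time limit the planar law fails: for intervals of large Jacobi constants, the basin has volume at least $cA^{1/12}$.

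**Keywords:** celestial mechanics – spatial restricted three-body problem – oblateness – collision orbits

## 1. Introduction

In the restricted three-body problem (RTBP) a test particle moves under the attraction of two primaries on circular orbits [1]. With Newtonian point masses, collision orbits have measure zero (e.g., [2,3]). Primaries of finite radius, in contrast, act as leaks in phase space [4].

Nagler [5,6] found that the collision basins of the planar problem follow a power law in the collision radius $R$, and obtained the exponent $1/2$ from a Kepler approximation. Oblate primaries were explored numerically by Zotos [7,8]. For the spatial Copenhagen problem, Zotos and Nagler [9] measured a collision area proportional to $A^{0.181}$. By substituting $A\sim R^2$ in the planar estimate, they proposed $A^{1/4}$ as a rough approximation.

The rigorous results that we know of are qualitative. McGehee [10] blew up collisions in power-law potentials, and Belbruno, Gidea and Lam [11] described the collision manifold of an oblate body in a planar Hill problem. For $A=0$, Chenciner and Llibre [12] found invariant tori that pass through collision. As Marchal observed, such tori give a collision probability that does not vanish with $R$ (see [13]). Also for $A=0$, gravitational focusing is known to give rates proportional to $\sqrt R$ in the plane and to $R$ in space (e.g., [14]).

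In this work we prove three results. Theorem 1 gives the exact finite-time law and shows that the spatial exponent is $1/2$. Theorem 2 gives its local form on the diagrams of [9]. Theorem 3 shows that, at infinite time, neither $1/4$ nor $0.181$ can describe the planar basin volume at all energies. Measuring orbits by their flux through a surface is a standard device (e.g., [3,15]). What is new is the control of the singular oblateness term, first in a single passage and then over many passages.

Section 2 describes the system and Section 3 the analytical tools. Section 4 classifies the orbits near a primary, Section 5 contains the three theorems, and Section 6 gives our conclusions.

## 2. Description of the dynamical system

The primaries $P_1,P_2$ have masses $m_1=1-\mu$ and $m_2=\mu$. They are located at $(-\mu,0,0)$ and $(1-\mu,0,0)$ in the rotating frame. Any $0<\mu<1$ is allowed, the Copenhagen case being $\mu=1/2$. As in [9],

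$$\Omega=\sum_{i=1}^2\frac{m_i}{r_i}\left(1+\frac{A}{2r_i^2}-\frac{3Az^2}{2r_i^4}\right)+\frac{n^2}{2}(x^2+y^2)+\frac{\mu(1-\mu)}2,\qquad n^2=1+3A,$$

where $r_i$ is the distance to $P_i$. The equations of motion are

$$\ddot x=\Omega_x+2n\dot y,\qquad \ddot y=\Omega_y-2n\dot x,\qquad \ddot z=\Omega_z. \tag{1}$$

They conserve the Jacobi constant $C=2\Omega-|v|^2$, where $v$ is the velocity. We treat the spatial problem ($d=3$) together with the planar one ($d=2$), and put $\alpha=(d-1)/2$. The case $A=R=0$ is called *classical*.

An orbit collides with $P_i$, and is stopped, when $r_i$ reaches $R\ge0$. We impose no outer escape sphere. Each Jacobi level carries the invariant Liouville measure $\nu$, with density $\delta(|v|^2/2-\Omega+C/2)$. Given a bounded continuous weight $f\ge0$ on phase space, let

$$S_i(T)=\int_{\{\text{collision with }P_i\text{ within time }T\}}f\,d\nu .$$

The natural length scale and the scaled parameters are

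$$\lambda=\sqrt A+R,\qquad a=A/\lambda^2,\qquad \kappa=R/\lambda,\qquad \sqrt a+\kappa=1 .$$

Limits are taken as $\lambda\to0$ with $(a,\kappa)$ converging, and the limit values keep the same names. Point-like primaries correspond to $(a,\kappa)=(1,0)$. The letters $B$ and $c$ denote positive constants independent of $A$ and $R$, which may change from line to line.

## 3. Analytical methodology

### 3.1 Local equations

Let $q$ be the position relative to a primary of mass $m$, and put

$$r=|q|,\quad u=q/r,\quad p=\dot q+ne_z\times q,\quad h=q\times p,\quad g=r\dot r .$$

The potential of this primary is $U=m/r+mA(1-3u_z^2)/(2r^3)$. In non-rotating axes centered on it, the remaining force is smooth and $O(r+A)$. From (1) and the relation $|\dot q|^2=2U+O(1)$ we obtain, in rotating axes,

$$\dot u=\frac{h\times u}{r^2}-ne_z\times u,\qquad \dot h=-\frac{3mA}{r^3}\,u_z\,u\times e_z-ne_z\times h+O(r^2+Ar), \tag{2}$$

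$$\dot r^2=2U-\frac{|h|^2}{r^2}+O(1+|h|), \tag{3}$$

$$\dot g=\frac mr-\frac{mA(1-3u_z^2)}{2r^3}+O(1+r|\dot q|)=\frac{2m}r-\frac{|\dot q|^2}2+O(1+r|\dot q|). \tag{4}$$

We surround each primary by a *gate sphere* of radius $r_g=\lambda^{5/12}$. For small $\lambda$, Eq. (4) gives

$$\dot g\ge\frac m{4r}\quad(\lambda\le r\le r_g),\qquad\qquad \dot g\le\frac{3m}r-\frac{g^2}{3r^2}\quad(r\le r_g). \tag{5}$$

By the second inequality, the cone $g<-3\sqrt{mr}$ is forward invariant and $g$ decreases in it. Since $d(r^2)/dt=2g$, an orbit in the cone collides within time $r^2/(2|g|)$.

### 3.2 The flux formula

A *gate state* is a state with $r=r_g$ and $\dot r<0$. Its coordinates are $(u,\ell)$, where $\ell=h/\sqrt{m\lambda}\perp u$. The flux of $\nu$ through the gate is $(m\lambda)^\alpha\,du\,d\ell$. The states inside a gate sphere have total volume $O(r_g^{5/2})$ for $d=3$ and $O(r_g^2)$ for $d=2$. Both are $o(\lambda^\alpha)$.

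Let $\mathcal B_\lambda$ be the set of gate states of $P_i$ that collide before leaving the gate sphere. Labelling each collision orbit by its last gate crossing gives, uniformly in $T$,

$$S_i(T)=(m_i\lambda)^\alpha\int_{\mathcal B_\lambda}\Big(\int f\,dt\Big)\,du\,d\ell+o(\lambda^\alpha). \tag{6}$$

The inner integral is taken along the backward orbit. It runs for the time $T$ minus the time from gate to collision, unless the backward orbit meets a primary earlier.

### 3.3 Regularization

In non-rotating axes write $\ddot q=-mq/r^3+F$, and let a prime denote $d/ds=r\,d/dt$. With $E=|\dot q|^2/2-m/r$ and $b=\dot q\times h-mu$, the Sperling–Burdet equations [16] read

$$q''=2Eq-b+r^2F,\qquad r''=2Er+m+r\,q\cdot F,\qquad E'=q'\cdot F,$$

$$b'=2(q'\cdot F)q-(q\cdot F)q'-rr'F,\qquad h'=r\,q\times F,\qquad t'=r. \tag{7}$$

For the classical problem this system is analytic through collision.

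A close passage has a transversal pericenter $r'=0$. We record there the *pericenter data* $u_*=-b/|b|$ and $h_*=h$, in rotating axes. At pericenter we have $q=-ru_*$, $r=|h_*|^2/(m+|b|)$ and $|b|^2=m^2+2E|h_*|^2$, while $C$ determines $E$. Hence $(u_*,h_*)$ are analytic coordinates on a cross-section of the regularized level. Collision from the direction $u_*$ corresponds to $h_*=0$.

**Lemma 1.** *Let a classical orbit stay near a fixed compact arc of the regularized flow. Consider the orbit of (1) with the same $q,p$ at one point outside the gate spheres or on one of them. Until it enters a gate sphere, the two orbits differ by $o(\sqrt\lambda)$ in the regularized variables, and so do their Jacobi constants.*

*If a classical passage has $h_*=O(\sqrt\lambda)$, the orbit of (1) reaches the gate sphere, with*

$$u=u_*+o(1),\qquad h=h_*+o(\sqrt\lambda).$$

*These relations also hold at any gate crossing where $h=O(\sqrt\lambda)$.*

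*Proof.* Oblateness adds $O(A/r^4)$ to $F$, and $|q'|=O(\sqrt r)$. It therefore perturbs (7) by $O(Ar_g^{-7/2})=O(\lambda^{13/24})$. Away from the primaries it perturbs (1) by $O(A)$. Gronwall's inequality gives the first statement.

If $h_*=O(\sqrt\lambda)$, the classical pericenter distance is $O(\lambda)$. Since $r_g\gg\sqrt\lambda$, the gate sphere is reached. The classical orbit spends a time $O(r_g^{3/2})$ inside it, under a torque $O(r_g^2)$, and $r_g^{7/2}=o(\sqrt\lambda)$. Finally, $b+mu=O(\sqrt{\lambda/r_g})$ on the gate sphere. The same estimates apply if we start from $h=O(\sqrt\lambda)$. ∎

## 4. Orbital dynamics

### 4.1 The inner problem

Put $r=\lambda\rho$, $t=\lambda^{3/2}m^{-1/2}\tau$ and $G=\rho\,d\rho/d\tau$. On compact ranges of $\rho>0$, Eqs. (1) converge to the zero-energy motion in the potential $1/\rho+a(1-3u_z^2)/(2\rho^3)$. We call this the *inner problem*. It satisfies

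$$G^2=2\rho+\frac{a(1-3u_z^2)}\rho-|\ell|^2,\qquad \frac{dG}{d\tau}=\frac1\rho-\frac{a(1-3u_z^2)}{2\rho^3}\le\frac2\rho-\frac{G^2}{2\rho^2}. \tag{8}$$

On an incoming branch we may use $\chi=\rho^{-1/2}$ as the independent variable:

$$\frac{du}{d\chi}=\frac{2\,\ell\times u}D,\qquad \frac{d\ell}{d\chi}=-\frac{6a\chi^2u_z\,u\times e_z}D,\qquad D^2=2-|\ell|^2\chi^2+a(1-3u_z^2)\chi^4. \tag{9}$$

These equations are smooth at $\chi=0$ and preserve the flux $du\,d\ell$. Incoming orbits are therefore labelled by their data $(u,\ell)$ at infinity. The same holds for outgoing orbits.

We distinguish two types of incoming data:

1. *Captured:* the orbit first reaches $\rho=\kappa>0$ transversally or, if $\kappa=0$, enters the cone $G<-3\sqrt\rho$.
2. *Scattered:* the orbit has $\inf\rho>\kappa$ and returns to infinity.

Both conditions are open. We write $\mathcal B$ for the captured set and $\sigma(u)$ for the measure of its fiber over $u$.

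**Lemma 2.** *Almost all incoming data are captured or scattered.*

*Proof.* For $\rho\ge1$ we have $dG/d\tau\ge1/(2\rho)$. An orbit moving outward there escapes, with $G^2$ growing at least linearly in $\rho$, and its outgoing data exist. Three exceptional cases remain.

Orbits tangent to a given sphere form a null set. Orbits that stay forever in a compact shell carry zero flux, because otherwise they would fill an infinite volume inside that shell.

Lastly, suppose that $\kappa=0$ and $\inf\rho=0$, but that the cone is never entered. For every small $\varepsilon$ the orbit first reaches $\rho=\varepsilon$ with $G^2\le9\varepsilon$. By (8), this confines $|\ell|^2$ to an interval of length $9\varepsilon$ for each $u$. Such states carry a flux $O(\varepsilon^\alpha)$, which tends to zero. ∎

### 4.2 The capture cross-section

Part (i) below is the usual centrifugal-barrier calculation.

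**Proposition 1.** *(i) Equatorial data are captured for $|\ell|<\ell_c$ and scattered for $|\ell|>\ell_c$, where $\ell_c^2=\inf_{\rho>\kappa}(2\rho+a/\rho)>1$. In physical units, $h_c=\sqrt\lambda\,\ell_c$ is given by*

$$h_c=(8A)^{1/4}\quad(A\ge2R^2),\qquad\qquad h_c=(2R+A/R)^{1/2}\quad(A\le2R^2).$$

*(ii) For $d=3$ define $R_{\rm eff}$ by $\lambda|\mathcal B|=8\pi^2R_{\rm eff}$. Then $R_{\rm eff}$ is positive and nondecreasing in $R$, and*

$$R_{\rm eff}=\begin{cases}R, & A\le R^2,\\[2pt] \dfrac AR\left(\dfrac{A+2R^2}{3A}\right)^{3/2}, & R^2\le A\le2R^2,\\[6pt] \kappa_*\sqrt A, & R=0,\end{cases}$$

*where $\kappa_*$ is a universal constant with $0.49<\kappa_*<0.71$.*

*Proof.* On the equator $\ell$ is constant, so (i) follows from (8). The bound $\ell_c>1$ follows from $\ell_c^2\ge\max(2\kappa,\sqrt{8a})$ and $\sqrt a+\kappa=1$.

For (ii), monotonicity in $R$ is clear. The inward flux through the sphere of radius $\rho$ is

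$$\Phi(\rho)=\pi\int_{S^2}\Big(2\rho+\frac{a(1-3u_z^2)}\rho\Big)_+du=\begin{cases}8\pi^2\rho, & \rho^2\ge a,\\[2pt] 8\pi^2\,\dfrac a\rho\left(\dfrac{a+2\rho^2}{3a}\right)^{3/2}, & \rho^2\le a.\end{cases}$$

If $\kappa^2\ge a/2$, then $dG/d\tau>0$ for $\rho>\kappa$. Every inward crossing of $\rho=\kappa$ then comes from infinity, so $|\mathcal B|=\Phi(\kappa)$. This proves the first two cases.

Now let $(a,\kappa)=(1,0)$. Every captured orbit crosses $\rho=1/2$, so $\kappa_*\le\Phi(1/2)/(8\pi^2)=1/\sqrt2$.

For the lower bound, take the states at $\rho_0=1-1/\sqrt2$ with $G<-2\sqrt{\rho_0}$. By the inequality in (8), $G$ keeps decreasing, and they fall into the center. Along their backward orbits $d(G^2)/d\rho\ge2-\rho^{-2}$, whence

$$G^2>4\rho_0+\Big(2\rho+\frac1\rho\Big)-\Big(2\rho_0+\frac1{\rho_0}\Big)\ge2\rho_0+2\sqrt2-\frac1{\rho_0}=0 .$$

They therefore come from infinity. Their flux gives

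$$\kappa_*\ge\frac1{\rho_0}\Big(\frac{1-2\rho_0^2}3\Big)^{3/2}=(2+\sqrt2)\Big(\frac{2\sqrt2-2}3\Big)^{3/2}>0.49 .\qquad∎$$

### 4.3 A single passage

**Lemma 3.** *(i) There is a constant $L$ such that $\mathcal B_\lambda\subset\{|\ell|\le L\}$ for all small $\lambda$.*

*(ii) If the coordinates of a gate state converge to captured data, its orbit collides inside the gate sphere. If they converge to scattered data, it leaves the sphere without collision, and its exit data converge to the outgoing data of the inner orbit. Either event takes a time $o(1)$. The same statements hold in reversed time.*

*Proof.* (i) By (5), $r$ has no local maximum in $[\lambda,r_g]$. Since $R\le\lambda$, an orbit of $\mathcal B_\lambda$ descends monotonically to $r=\lambda$. On the way $d(g^2)/dr=2r\dot g\ge m/2$, so $g^2\ge m(r-\lambda)/2$. By (2), $|h|$ changes by at most

$$B\int_\lambda^{r_g}(Ar^{-3}+r^2)\,\frac{r\,dr}{\sqrt{r-\lambda}}=O(\sqrt\lambda).$$

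At $r=\lambda$, Eq. (3) gives $|h|=O(\sqrt\lambda)$. This proves (i).

(ii) Write (2) and (3) with the independent variable $\chi=\sqrt{\lambda/r}$. The interval runs from $\sqrt{\lambda/r_g}\to0$ to a small fixed value at which $D\ge1$. We obtain (9), up to an error $O(r_g)$ in $D^2$ and additive terms $O(|dt/d\chi|)$. The latter have integral $O(r_g^{3/2})$. By Gronwall's inequality, the solution converges to the inner orbit.

Continuous dependence extends this convergence to every compact arc of the inner orbit. A transversal crossing of the collision sphere persists. So does entry into the cone, after which (5) forces a collision. For a scattered orbit we apply (9) again on the outgoing branch. None of these estimates uses the sign of $n$, so they also hold in reversed time. ∎

### 4.4 An overview of the backward orbits

Let $\gamma_u(t)$ be the classical orbit on the level $C$ that hits $P_i$ from the direction $u$, with $t$ counted backward from the collision. It exists for $0<t<t_u\le\infty$, where $t_u$ is the time since the previous collision. By compactness, $t_u\ge t_*>0$ for both primaries and all $u$.

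If $t_u<\infty$, the regularized flow defines an analytic local diffeomorphism $(u,h)\mapsto(\tilde u,\tilde h)$. It sends pericenter data at $P_i$ to those of the previous passage, say at $P_j$. We call $u$ *refocusing* if $\tilde h(\cdot,0)$ vanishes identically near $u$. Otherwise the zero set of this analytic function is null. Countably many such maps cover all cases. Hence almost every $u$ either has $t_u=\infty$ or is refocusing.

We do not exclude refocusing directions. Instead, we define the *history* of data $(u,\ell)$ as follows.

1. Follow $\gamma_u$. If $t_u=\infty$, this is the whole history.
2. If $u$ is refocusing, form the data $\big(\tilde u(u,0),\ \sqrt{m_i/m_j}\,\partial_h\tilde h(u,0)\,\ell\big)$, and regard them as the outgoing data of an inner orbit at $P_j$.
3. If that orbit is captured in reversed time, the history ends. If it is scattered, return to step 1 with its incoming data.

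The map in step 2 is a local diffeomorphism, because the derivative of $(\tilde u,\tilde h)$ at $(u,0)$ is invertible and block triangular. The scattering map in step 3 preserves flux. Each link lasts at least $t_*$. Together with Lemma 2, this shows that almost all data have a well-defined history.

Let $\mathcal T(u,\ell)$ be the integral of $f$ along the history, up to time $T$ or until it ends. If $t_u\ge T$, it is simply

$$\mathcal T(u,\ell)=\int_0^Tf(\gamma_u(t))\,dt .$$

## 5. Influence of the oblateness coefficient

### 5.1 Finite integration time

**Theorem 1.** *For every $\mu$, $C$ and $0<T<\infty$,*

$$\lim_{\lambda\to0}\frac{S_i(T)}{\lambda^{(d-1)/2}}=m_i^{(d-1)/2}\int_{\mathcal B}\mathcal T(u,\ell)\,du\,d\ell . \tag{10}$$

*The limit is finite, and it is positive if $f>0$. In particular, for $R=0$ and $f>0$, the quantity $S_i(T)$ is asymptotic to a positive constant times $A^{1/2}$ in space and $A^{1/4}$ in the plane.*

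*Suppose further that $f=1$, that the ratio $R/\sqrt A\in[0,\infty]$ is fixed, and that either $T\le t_*$ or no direction is refocusing. Then*

$$S_i(T)\sim8\pi^2m_iR_{\rm eff}\,T\quad(d=3),\qquad\qquad S_i(T)\sim4\pi\sqrt{m_i}\,h_c\,T\quad(d=2). \tag{11}$$

*Proof.* We pass to the limit in (6). By Lemma 3(i), the domain of integration is bounded, and the inner integral is at most $T\sup f$. By Lemmas 2 and 3(ii), the indicator function of $\mathcal B_\lambda$ converges almost everywhere to that of $\mathcal B$. On $\mathcal B$, the time from gate to collision tends to zero.

Fix data $(u,\ell)$ that have a history. By Lemma 1, the backward orbit of the gate state follows a classical orbit with Jacobi constant $C+o(\sqrt\lambda)$ and pericenter data

$$\big(u+o(1),\ \sqrt{m_i\lambda}\,\ell+o(\sqrt\lambda)\big).$$

It therefore converges to $\gamma_u$ on compact subintervals of $(0,t_u)$.

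If $u$ is refocusing, then $\tilde h(\cdot,0)=0$ near $u$ on the level $C$, and $\tilde h$ depends analytically on the level. Taylor's formula and Lemma 1 show that the data on the gate sphere of $P_j$ converge to those of step 2. Lemma 3(ii), in reversed time, then gives step 3.

Only finitely many links occur before time $T$, and $f$ is bounded. The inner integral in (6) thus tends to $\mathcal T(u,\ell)$, and dominated convergence yields (10).

The limit is positive for $f>0$ because $|\mathcal B|>0$ and $t_*>0$. Under the further hypotheses, $\mathcal T=T$ almost everywhere, and Proposition 1 gives (11). ∎

Equation (6) and Lemma 3(i) also give, for $f=1$, a bound uniform in time:

$$S_i(T)\le B(T+1)\lambda^\alpha . \tag{12}$$

### 5.2 The color-coded diagrams

The diagrams of [9] use the initial conditions

$$(x_0,0,z_0),\qquad \dot x_0=\dot z_0=0,\qquad \dot y_0=-\sqrt{2\Omega-C},$$

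with the parameters $\eta=(x_0,C)$. Let $\eta_0$ be an interior point of the allowed region whose classical orbit has its first collision at $P_i$. On a small disc $V$ around $\eta_0$, let $u_*(\eta)$ and $h_*(\eta)$ be the classical pericenter data of this passage. Let $S_V$ be the area of the points of $V$ whose orbits under (1) collide during this passage.

**Theorem 2.** *(i) Let the reference orbit have $z_0=0$, so that $h_*$ is a scalar, and suppose $\nabla h_*(\eta_0)\ne0$. Then, for all heights $z_0=o(\sqrt\lambda)$,*

$$S_V\sim2\sqrt{m_i}\,h_c\int_{V\cap\{h_*=0\}}\frac{dl}{|\nabla h_*|},$$

*where $dl$ is arc length.*

*(ii) Let $z_0\ne0$ be fixed, and suppose $\partial_\eta h_*(\eta_0):\mathbb R^2\to u_*^\perp$ is invertible. Then $S_V=O(\lambda)$. Unless $u_*(\eta_0)$ lies in a certain null set of directions,*

$$\frac{S_V}\lambda\to\frac{m_i\,\sigma(u_*(\eta_0))}{|\det\partial_\eta h_*(\eta_0)|}.$$

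*Proof.* The initial conditions depend on $A$ only through terms $O(A)$, and the estimates of Lemmas 1 and 3 are locally uniform in $C$. By these lemmas, a colliding point has $h_*=O(\sqrt\lambda)$. Its gate coordinates are $(u_*,h_*/\sqrt{m_i\lambda})+o(1)$.

In case (i), use as coordinates on $V$ the position along the curve $h_*=0$ and $\ell=h_*/\sqrt{m_i\lambda}$. The height changes the pericenter data by $O(z_0)=o(\sqrt\lambda)$, so the limiting data are equatorial. By Proposition 1(i) and Lemma 3(ii), the collision condition tends to $|\ell|<\ell_c$. Dominated convergence gives the formula.

In case (ii), substitute $\eta=\eta_0+\sqrt{m_i\lambda}\,(\partial_\eta h_*(\eta_0))^{-1}\ell$. Colliding points have bounded $\ell$, so $S_V=O(\lambda)$. By Lemma 2 and Fubini's theorem, for almost every direction almost every $\ell$ is captured or scattered. For these directions, Lemma 3(ii) and dominated convergence give the limit. ∎

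Since $\mathcal B$ is open, $\sigma(u)>0$ near the equator. For $R=0$, a transversal collision thus contributes an area of order $A^{1/4}$ when $z_0\ll A^{1/4}$, but only $O(A^{1/2})$ at a fixed nonzero height.

### 5.3 Long integration times

We now take $d=2$ and $f=1$. In the Levi-Civita variables $q=w^2$, $p=W/(2\bar w)$, $dt=|w|^2ds$, the level $C$ is doubly covered by the zero level of

$$K_A=\frac{|W|^2}8-m-\frac{mA}{2|w|^4}+|w|^2V_A(w,W),$$

with $V_A$ smooth in $(w,W,A)$. For large $C$, the component $M$ of $\{K_0=0\}$ around the primary is compact. It contains the collision circle $\Gamma=M\cap\{w=0\}$.

We use the theorem of Chenciner and Llibre [12] (see also the account in [13]). For any mass ratio there are intervals of arbitrarily large $C$ for which $M$ contains an invariant torus that meets $\Gamma$ in a finite nonempty set. This torus comes from a smooth Diophantine invariant curve of a monotone twist return map.

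**Theorem 3.** *For each such $C$ there is $c>0$ such that, for all small $\lambda$,*

$$c\,T\sqrt\lambda\le S_i(T)\le c^{-1}T\sqrt\lambda\qquad\text{whenever}\quad1\le T\le c\min(\lambda^{-1/2},A^{-1/6}).$$

*Consequently,*

$$S_i(\infty)\ge c^2\min\big(1,\ \sqrt\lambda\,A^{-1/6}\big).$$

*Thus $S_i(\infty)\ge c^2A^{1/12}$, even for $R=0$. If $A\le R^3$, then $S_i(\infty)\ge c^2$.*

*Proof.* The upper bound is (12). For the lower bound, we find a flux of order $\sqrt\lambda$ of captured orbits whose past is long and free of collisions.

**Step 1: a family of tori.** An invariant graph of a monotone twist map has nonzero torsion. Near the torus of [12], the Birkhoff normal form therefore makes the flow $O(J^k)$-close, for any $k$, to an isoenergetically nondegenerate integrable flow. Here $J$ is a coordinate transversal to the torus.

The circle $\Gamma$ is not contained in the torus. With a suitable sign of $J$, it thus contains an arc from $J=0$ to $J=J_0$, for every small $J_0>0$. We apply the Whitney-smooth isoenergetic KAM theorem [17,18] in the shell $J_0/3<J<2J_0/3$. It provides smooth coordinates $(\varphi,I)\in\mathbb T^2\times\mathcal I$, a set $\mathcal K\subset\mathcal I$ of positive measure, and a smooth function $\omega$ such that

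$$\varphi'=\omega(I),\quad I'=0\quad\text{for }I\in\mathcal K,\qquad\qquad\omega\wedge\partial_I\omega\ne0\quad\text{on }\mathcal I. \tag{13}$$

The frequencies are Diophantine on $\mathcal K$, and we may assume that $\mathcal K$ has no isolated points. Each of these tori meets the arc.

By Sard's theorem, some density point $I_*$ of $\mathcal K$ is a regular value of $I|_\Gamma$. Shrink $\mathcal I$ around $I_*$. In the resulting shell, $\Gamma$ consists of finitely many graphs $\varphi=\varphi_j(I)$, and

$$|w|\asymp\min_j\operatorname{dist}(\varphi,\varphi_j(I)).$$

The flow on the torus $I_*$ has no periodic orbit. We can therefore choose a crossing point $\varphi_0(I_*)$ whose backward orbit contains no crossing point.

**Step 2: most tori avoid collision for a long time.** Put

$$\Delta_I(s)=\min_j\operatorname{dist}\big(\varphi_0(I)-s\omega(I),\varphi_j(I)\big),\qquad\delta_k(I)=\min_{k\le s\le k+1}\Delta_I(s).$$

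We claim that, after shrinking $\mathcal I$, we have $\Delta_I(s)\ge cs$ on $[0,1]$ and

$$\big|\{I\in\mathcal I:\delta_k(I)<\varepsilon\}\big|\le B\varepsilon\qquad(k\ge1,\ \varepsilon>0). \tag{14}$$

Indeed, suppose $\delta_k(I)<\varepsilon\le1$. Then $|\varphi_0-\varphi_j-s\omega-\mathbf n|<\varepsilon$ for some $j$, some $s\in[k,k+1]$ and some $\mathbf n\in2\pi\mathbb Z^2$. Only $O(k)$ vectors $\mathbf n$ can occur, and each equals $-k\omega(I_1)+O(1)$ for some $I_1\in\mathcal I$. The function

$$I\mapsto\omega(I)\wedge\big(\varphi_0(I)-\varphi_j(I)-\mathbf n\big)$$

is $O(\varepsilon)$ at the point in question. Its derivative is $k\,\partial_I\omega(I)\wedge\omega(I_1)+O(1)$. By (13), this has modulus at least $ck$ if $\mathcal I$ is short and $k\ge k_0$. Each $\mathbf n$ thus contributes a measure $O(\varepsilon/k)$, which proves (14) for $k\ge k_0$. The bounded range $s\le k_0$ is covered by the choice of $\varphi_0$ and one more shrinking of $\mathcal I$.

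Let $\beta=|\mathcal K\cap\mathcal I|>0$, and let $N$ be large. Discard the $I$ for which $\delta_k<\beta/(4BN)$ for some $k\le N$. This removes a measure at most $\beta/4$. On the remaining set, (14) gives $\int\delta_k^{-4}\,dI=O(N^3)$.

By Markov's inequality, $\sum_{k\le N}\delta_k^{-4}=O(N^4)$ on a set $\mathcal K_N\subset\mathcal K$ of measure at least $\beta/2$. The linear flow passes the crossing points at nonzero speed, so $\int_k^{k+1}\Delta_I^{-5}\,ds\le B\delta_k^{-4}$. Hence, for $I\in\mathcal K_N$,

$$\Delta_I(s)\ge\frac cN\quad(1\le s\le N),\qquad\qquad\int_1^N\Delta_I(s)^{-5}\,ds\le BN^4, \tag{15}$$

with constants independent of $N$. We take $N=c_0\min(\lambda^{-1/2},A^{-1/6})$, with $c_0$ small and fixed below.

**Step 3: the gate states.** Extend $(\varphi,I)$ off $M$ by a smooth projection, and use $K_0$ as the fourth coordinate. By Proposition 1(i), Lemma 3(ii) and compactness, all gate states with $|\ell|\le1$ belong to $\mathcal B_\lambda$ for small $\lambda$.

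As $\lambda\to0$, these states converge to the corresponding points of $\Gamma$, and they depend on $u$ with a bounded Lipschitz constant. Restrict $u$ to an arc corresponding to the graph $\varphi_0$. For each $\ell$, the map $u\mapsto I$ covers $\mathcal I$, provided $\mathcal I$ was chosen short enough. The gate states with $I=I_0\in\mathcal K_N$ therefore carry a flux at least $c\sqrt\lambda$.

Such a state lies within $O(Ar_g^{-2})$ of its projection on $M$, and

$$Ar_g^{-2}\le\min(\lambda^{7/6},A^{7/12}).$$

The classical orbit of the projection reaches a pericenter with $|w|=O(\sqrt\lambda)$ after a regularized time $s_0\asymp\sqrt{r_g}$. At the gate we thus have

$$\varphi=\varphi_0(I_0)-s_0\,\omega(I_0)+O(\sqrt\lambda).$$

**Step 4: the backward orbit.** Parametrize the backward orbit of such a state by $s\ge s_0$. Along it $K_0=O(A|w|^{-4})$, and the vector fields of $K_A$ and $K_0$ differ by $O(A|w|^{-5})$.

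For the classical flow, $I'$ vanishes on tori that accumulate at the torus $I_0$. It therefore vanishes there to second order. It follows that

$$\Big|\frac{dI}{ds}\Big|\le B|I-I_0|^2+\frac{BA}{|w|^5},\qquad\Big|\frac{d\varphi}{ds}+\omega(I_0)\Big|\le B|I-I_0|+\frac{BA}{|w|^5}. \tag{16}$$

Choose $c_1$ so that $|w|\ge2c_1\Delta_{I_0}(s)$ on the reference orbit $(\varphi_0(I_0)-s\omega(I_0),I_0)$. We show by continuation that $|w|\ge c_1\Delta_{I_0}(s)$ on the true orbit for $s_0\le s\le N$.

As long as this inequality holds, (15) bounds both $\int A|w|^{-5}ds$ and $|K_0|$ by

$$\Theta=BAr_g^{-2}\quad(s\le1),\qquad\qquad\Theta=BA(r_g^{-2}+N^4)\le B\,\frac{c_0^6+o(1)}{N^2}\quad(s\le N).$$

Since $N\Theta\to0$, the quadratic term in (16) is negligible, and $|I-I_0|\le B\Theta$. The distance from the reference orbit is then at most $B(\sqrt\lambda+\max(1,s)\,\Theta)$.

For $s\le1$, this distance is $O(\sqrt\lambda)=o(s_0)$, whereas $\Delta_{I_0}\ge cs_0$. For $1\le s\le N$, it is at most $B(c_0+c_0^6+o(1))/N$, whereas $\Delta_{I_0}\ge c/N$. For small $c_0$ we obtain $|w|\ge\frac32c_1\Delta_{I_0}$ in both ranges. This closes the continuation argument.

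For small $c_0$ the same bounds give $|w|>\sqrt\lambda\ge\sqrt R$, so the backward orbit has no collision up to $s=N$. Its physical duration is $\int|w|^2ds\ge cN$. Inserting this duration and the flux of Step 3 into (6) proves the lower bound. Taking the largest admissible $T$ gives the bound on $S_i(\infty)$. ∎

For $A=0$, the last assertion of Theorem 3 is the known consequence of punctured tori [12,13]. The content of the theorem lies in the case $A>0$, where the perturbation is singular on those tori and KAM theory does not apply to it.

## 6. Conclusions

We have replaced the heuristic collision law of [9] by proved asymptotics. The main outcomes are the following.

1. At finite time, the collision volume of point-like oblate primaries scales as $A^{1/2}$ in space and as $A^{1/4}$ in the plane, for all mass ratios and energies.
2. In space, such a primary absorbs the same flux as a Newtonian sphere of radius $\kappa_*\sqrt A$, with $0.49<\kappa_*<0.71$. For $A\le R^2$, oblateness does not change the total captured flux at leading order.
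3. On the diagrams, a transversal collision has the exponent $1/4$ for $z_0\ll A^{1/4}$. At a fixed nonzero height it contributes only $O(A^{1/2})$.
4. At the Chenciner–Llibre energies, the planar volume remains of order $TA^{1/4}$ up to $T\sim A^{-1/6}$. The full basin has volume at least $cA^{1/12}$, although the Hill's region is bounded. No law $O(A^\gamma)$ with $\gamma>1/12$ can hold there at infinite time.

We have not derived the fitted value $0.181$. The runs of [9] used $z_0=0.01$, $A\ge10^{-6}$ and $T=10^4$, so that $z_0<A^{1/4}$ and $T\gg A^{-1/6}$. This suggests, but does not prove, that the value is an effective exponent of a nearly planar, long-time regime.

Theorem 2 is local and assumes transversality, while Theorem 3 is planar and concerns phase volume. The exact infinite-time behavior, in the plane and in space, remains open.
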